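\documentclass[11pt]{amsart}

\usepackage{amssymb,amsmath}
\usepackage[margin=3.3cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\cor}[1]{\langle\!\langle #1\rangle\!\rangle}

\begin{document}

\title[The genus-0 hierarchy of quantum K-theory]
{The genus-0 hierarchy of quantum K-theory: a short proof without semisimplicity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Milanov and Tonita showed that genus-0 K-theoretic Gromov--Witten
invariants solve a Hamiltonian hierarchy, and that the hierarchy is
complete when the quantum product is semisimple. We give a short proof of
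these results. Completeness is deduced from the fact that the flows span
the tangent space at a single jet, so semisimplicity is not needed.
\end{abstract}
\maketitle

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

Fix a smooth complex projective variety $X$ and a basis
$\Phi_0=\one,\Phi_1,\dots,\Phi_N$ of $K(X)=K^0(X;\CC)$. The stack
$X_{0,m,d}$ of $m$-pointed genus-0 stable maps of degree $d$ carries
cotangent line bundles $L_j$, evaluation maps $\operatorname{ev}_j$, and a
virtual structure sheaf. For $a_j\in K(X)$, the invariants of Givental and
Lee \cite{Gi,Lee} are
\[
\langle a_1L^{k_1},\dots,a_mL^{k_m}\rangle_{0,m,d}=
\chi\Big(\mathcal{O}_{\rm virt}\otimes
\prod_{j=1}^m\operatorname{ev}_j^*(a_j)L_j^{k_j}\Big).
\]
They are set to zero if $d=0$ and $m<3$. For $A_j\in K(X)[L]$ and
$\bt(L)=\sum_{n\geq0}\sum_i t_{n,i}\Phi_i(L-1)^n$, put
\[
\cor{A_1,\dots,A_m}=\sum_{d,\ell}\frac{Q^d}{\ell!}
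\langle A_1,\dots,A_m,\bt(L),\dots,\bt(L)\rangle_{0,m+\ell,d}
\in\CC[\![Q,\bt]\!],
\]
where $Q=(Q_1,\dots,Q_r)$ are the Novikov variables. The locus where
$t_{n,i}=0$ for all $n>0$ is the {\em small phase space}. The value of the
series at a point $v=\sum_i v_i\Phi_i$ of this locus is written
$\langle A_1,\dots,A_m\rangle(v)$.

\subsection{The quantum product and the $S$-matrix}
Let $g(a,b)=\chi(a\otimes b)$. A pairing $G$, a product $\bullet$, and an
operator $S=S(v,q)$ on $K(X)$ are defined by
\begin{gather*}
G(a,b)=g(a,b)+\langle a,b\rangle(v),\qquad
G(a\bullet b,c)=\langle a,b,c\rangle(v),\\
G(Sa,b)=g(a,b)+\Big\langle\frac{a}{1-q^{-1}L},b\Big\rangle(v).
\end{gather*}
Throughout, $z=(q-1)^{-1}$. We call $q\in\CC$ {\em admissible} if it is
neither $0$ nor a root of unity. The Taylor coefficients of $S$ in $(Q,v)$
are rational functions of $q$, regular at $\infty$ and at admissible $q$.
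By \cite{Gi,Lee}, the product is commutative and associative with unit
$\one$, and
\begin{equation}\label{qde}
\partial_{v_j}G(a,b)=G(\Phi_j\bullet a,b),\qquad
\partial_{v_j}S=z\,\Phi_j\bullet S.
\end{equation}
Since $(1-q^{-1}L)^{-1}=1+\sum_{n\geq1}z^nL(L-1)^{n-1}$, the expansion of
$S$ at $q=\infty$ is $\sum_{n\geq0}S_n(v)z^n$, where
\begin{equation}\label{Sn}
S_0=1,\qquad G(S_na,b)=\langle aL(L-1)^{n-1},b\rangle(v)\quad(n\geq1).
\end{equation}

Let $\A_0=\CC[\![Q,v]\!]$. In the convergent setting of \cite{MT}, where
the above data and $G^{-1}$ are holomorphic on a polydisc $B$ centered at
$(Q,v)=0$, let $\A_0$ be the ring of holomorphic functions on $B$ instead.
In both cases our ring of scalars $R\subset\A_0$ consists of the elements
independent of $v$. In other words, the Novikov variables are parameters.

\subsection{The flows and their centralizer}
Let $\A=\A_0[\partial^kv_i: k\geq1,\ 0\leq i\leq N]$. An {\em evolutionary
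derivation} of $\A$ is one of the form
\[
Y=\sum_{k\geq0}\sum_{i=0}^N(\partial^kP_i)\,
\frac{\partial}{\partial(\partial^kv_i)},\qquad P_i\in\A,
\]
where $\partial$ is the total derivative. It commutes with $\partial$ and
is determined by $Y(v)=\sum_iP_i\Phi_i$. Such derivations form a Lie
algebra over $R$. For admissible $q$, define the evolutionary derivations
$T_i(q)$ by
\[
T_i(q)(v)=\partial(S(v,q)\Phi_i)=z\,\partial v\bullet S(v,q)\Phi_i.
\]

For $H\in\A$ and $a=\sum_ja_j\Phi_j$, write
$\delta H(a)=\sum_ja_j\,\delta H/\delta v_j$, where $\delta/\delta v_j$ is
the variational derivative. The {\em Hamiltonian derivation} $X_H$ is the
evolutionary derivation given by
\begin{equation}\label{XH}
G(X_H(v),a)=\partial\big(\delta H(a)\big)-\tfrac12\,
\delta H(a\bullet\partial v),\qquad a\in K(X).
\end{equation}
This is the Dubrovin--Novikov operator
$G^{ij}\partial-\sum_{s,k}G^{is}\Gamma^j_{sk}\partial v_k$ of \cite{MT}
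with one index lowered, because
$\sum_j\Gamma_{sk}^j\Phi_j=\frac12\Phi_s\bullet\Phi_k$.

\begin{theorem}\label{t1}
a) Each $T_i(q)$ is Hamiltonian, and $[T_i(q_1),T_j(q_2)]=0$ for all $i,j$
and all admissible $q_1,q_2$.

b) Let $Y$ be an evolutionary derivation such that $Y(v)$ is polynomial in
$v_0$. If $Y$ commutes with $T_i(q)$ for all $i$ and all admissible $q$,
then
\[
Y(v)=-\operatorname{Res}_{q=\infty}\partial S(v,q)\,C(q)\,dq
\]
for a unique $C(q)\in K(X)\otimes R[q]$.
\end{theorem}

This is Theorem 1.1 of Milanov--Tonita \cite{MT}, except that part b) is
stated there only for a semisimple product and a Hamiltonian $Y$. Their
proof of b) follows Dubrovin--Zhang \cite{DZ}. It constructs canonical
coordinates, eliminates the jet variables from the Hamiltonian by a
variational computation, derives differential equations for its density,
and solves them by induction.

We use none of these steps. Instead, we show that $Y$ is determined by the
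restriction of $Y(v)$ to the single curve $v=x\one$, and that the flows
realize every polynomial restriction. The underlying geometric fact is
known in the cohomological setting. Getzler \cite{Ge} showed that the
flows of the principal hierarchy form a commuting frame on an open part of
the jet space, and the related fact that the jets of the topological
solution are coordinates is used, for example, in \cite{BR}. Our
contribution is to observe that this fact, at one point, already implies
completeness. Part a) is a direct computation of a standard kind (compare
\cite{MT,LPR}).

The proof of b) in \cite{MT} also treats $q$ as a variable. As a
complement, we show in Section \ref{single} that one value of $q$ is
enough.

\subsection{The hierarchy}
At $q=\infty$ we have $T_i(q)=\sum_{n\geq0}z^{n+1}T_{n,i}$, where
\begin{equation}\label{Tn}
T_{n,i}(v)=\partial v\bullet S_n(v)\Phi_i
=-\operatorname{Res}_{q=\infty}\partial S(v,q)\,(q-1)^n\Phi_i\,dq.
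\end{equation}
The corresponding evolution equations are
\begin{equation}\label{hier}
\partial_{n,i}v=\partial_xv\bullet S_n(v)\Phi_i,\qquad
\partial_{n,i}:=\partial/\partial t_{n,i}.
\end{equation}
As $T_{0,0}=\partial$, we identify $x$ with $t_{0,0}$. The proof of
Theorem \ref{t1} also gives the following statement.

\begin{corollary}\label{c1}
For every $X$, the flows \eqref{hier} are Hamiltonian and commute. They
are complete: an evolutionary derivation that is polynomial in $v_0$ and
commutes with all of them is a finite $R$-linear combination of them.
\end{corollary}

\subsection{The topological solution}
The Miura transformation $w=J(v,0)-1$ of \cite{MT} has components
\begin{equation}\label{miura}
w_j=W_j(v):=g(v,\Phi_j)+\langle\Phi_j\rangle(v),\qquad 0\leq j\leq N.
\end{equation}
Let $\mathcal{F}(\bt)=\cor{\ }$ be the genus-0 descendant potential.

\begin{theorem}\label{t2}
The series $w_j=\partial_{0,j}\partial_{0,0}\mathcal{F}$ solve the
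hierarchy \eqref{hier} written in the coordinates \eqref{miura}.
\end{theorem}

This is Theorem 1.2 of \cite{MT}; the same construction is carried over to
permutation-equivariant invariants in \cite{Mi}. The proof in \cite{MT},
and also the alternative one sketched there, rest on the
ancestor--descendant formula and a fixed point equation. We need only the
string and WDVV equations. We adapt the argument of Dijkgraaf--Witten
\cite{DW} for the constitutive relations in cohomology.

\subsection{Example: the point}
For $X=pt$ we have $S=e^{zv}$ and $T_{n,0}(v)=v^n\partial v/n!$. On the
curve $v=x$ these flows restrict to $x^n/n!$, a basis of $\CC[x]$. So a
symmetry that restricts to a polynomial $p(x)$ must be $p(v)\partial v$.
The proof for general $X$ works in exactly this way.

\section{Proof of Theorem \ref{t1}}

Sections \ref{ham} and \ref{comm} prove part a), and Section \ref{compl}
proves part b).

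\subsection{The Hamiltonians}\label{ham}
Put $\xi=S(v,q)\Phi_i$ and $h=G(\xi,\one)$. By \eqref{qde},
\[
\partial_{v_j}G(\xi,a)=(1+z)\,G(\Phi_j\bullet\xi,a),\qquad a\in K(X).
\]
The case $a=\one$ gives $\delta h=(1+z)G(\xi,\cdot)$. Substituting this in
\eqref{XH} and using the same identity again, we get
\[
X_h(v)=(1+z)\big(\tfrac12+z\big)\,\partial v\bullet\xi.
\]
The scalar factor is nonzero since $q\neq0,-1$. Hence $T_i(q)$ has the
Hamiltonian
\[
\frac{z\,h}{(1+z)(\frac12+z)}.
\]
The coefficient of $z^{n+1}$ in this expression is a Hamiltonian for
$T_{n,i}$.

\subsection{Commutativity}\label{comm}
Put $\xi_1=S(v,q_1)\Phi_i$, $\xi_2=S(v,q_2)\Phi_j$, and
$z_k=(q_k-1)^{-1}$. By \eqref{qde} and the chain rule,
\[
T_i(q_1)T_j(q_2)(v)=\partial\big(T_i(q_1)\xi_2\big)
=z_1z_2\,\partial\big(\partial v\bullet\xi_1\bullet\xi_2\big).
\]
The right-hand side is unchanged when the two flows are exchanged. This
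proves part a).

Now let $Y$ be any evolutionary derivation. In $[Y,T_i(q)](v)$, the
coefficient of each monomial in $Q,v,\partial v,\dots$ is a finite linear
combination of Taylor coefficients of $S$, so it is rational in $q$.
Therefore, if $Y$ commutes with $T_i(q)$ for all admissible $q$, expansion
at $q=\infty$ shows that $Y$ commutes with $T_{n,i}$ for all $n$. In
particular, the $T_{n,i}$ commute with the $T_j(q)$, and hence with each
other.

\subsection{Completeness}\label{compl}
For $f\in\A$, let $\overline f\in R[\![x]\!]$ be the result of substituting
\[
v=x\one,\qquad \partial v=\one,\qquad \partial^kv=0\quad(k\geq2).
\]
Note that $\overline{\partial f}=d\overline f/dx$. For an evolutionary
derivation $Y$, put $\overline Y:=\overline{Y(v)}$.

Equation \eqref{qde} gives $\partial_{v_0}S_n=S_{n-1}$ for $n\geq1$, and
$S_0=1$. Hence
\[
\overline{T}_{n,i}=S_n(x\one)\Phi_i=\frac{x^n}{n!}\,\Phi_i+
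(\text{terms of lower degree in }x).
\]
So if $\mathfrak h$ is the $R$-span of the $T_{n,i}$, then
\begin{equation}\label{iso}
\mathfrak h\longrightarrow K(X)\otimes R[x],\qquad T\mapsto\overline T,
\end{equation}
is an isomorphism, and the $T_{n,i}$ are a basis of $\mathfrak h$.

\begin{lemma}\label{rigid}
If an evolutionary derivation $Z$ commutes with $\mathfrak h$ and
$\overline Z=0$, then $Z=0$.
\end{lemma}

\begin{proof}
Each $f\in\A$ is a power series over $R$ in finitely many of the variables
$y_{k,i}=\partial^kv_i-\delta_{k,1}\delta_{i,0}$, $k\geq0$, and its
constant term is $\overline f(0)$. Call the lowest degree occurring in
this series the {\em order} of $f$. For an evolutionary $Y$, the constant
term of $Y(y_{k,i})=\partial^kY(v_i)$ is the coefficient of
$x^k\Phi_i/k!$ in $\overline Y$. This has two consequences.

First, no $Z(y_{k,i})$ has a constant term, so no element of $Z(\A)$ has
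one. Second, by \eqref{iso} there is $D_{k,i}\in\mathfrak h$ with
$\overline D_{k,i}=x^k\Phi_i/k!$, and it has the form
\[
D_{k,i}=\frac{\partial}{\partial y_{k,i}}+
(\text{a derivation that does not lower the order}).
\]

Suppose that $Z\neq0$. Choose a nonzero $Z(f)$ of the least possible order
$m$. Since $m\geq1$, some $y_{k,i}$ occurs in the degree-$m$ part of
$Z(f)$. Then $Z(D_{k,i}f)=D_{k,i}Z(f)$ is nonzero of order $m-1$, which
contradicts the choice of $m$.
\end{proof}

\begin{proof}[Proof of part b) and of Corollary \ref{c1}]
By Section \ref{comm}, $Y$ commutes with $\mathfrak h$, and $\mathfrak h$
is abelian. Since $Y(v)$ is polynomial in $v_0$, the series $\overline Y$
is a polynomial in $x$. By \eqref{iso}, $\overline Y=\overline T$ for a
unique finite sum $T=\sum c_{n,i}T_{n,i}$ with $c_{n,i}\in R$. Lemma
\ref{rigid} applied to $Y-T$ gives $Y=T$. By \eqref{Tn}, this is the
required formula, with $C(q)=\sum c_{n,i}(q-1)^n\Phi_i$.
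\end{proof}

\subsection{A complement: one value of $q$}\label{single}
The following is not used elsewhere in the paper. It shows that Theorem
\ref{t1}\,b) remains true when the hypothesis is imposed at a single $q$.
The method of leading monomials is familiar from the scalar case (see
\cite{LZ}).

\begin{proposition}
Fix an admissible $q$. An evolutionary derivation $Y$ that commutes with
$T_0(q),\dots,T_N(q)$ commutes with $\mathfrak h$.
\end{proposition}

\begin{proof}
Grade $\A$ by $\deg\partial^kv_i=k$. It suffices to show that $P=Y(v)$ is
homogeneous of degree 1 for every such $Y$. Indeed, $[Y,T_{n,i}]$ then
satisfies the same hypothesis and has degree 2, so it vanishes. The
$T_i(q)$ are homogeneous, so we may assume that $P$ is homogeneous and
nonzero. We may also assume that $\A_0=\CC[\![Q,v]\!]$.

Since $S=1$ at $Q=v=0$, we can write $\one=\sum_i\lambda_i\xi_i$ with
$\xi_i=S\Phi_i$ and $\lambda_i\in\A_0$. The derivation
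$D=z^{-2}(\sum_i\lambda_iT_i(q)-z\partial)$ kills $v$, so it is
$\A_0$-linear. We claim that
\begin{equation}\label{D}
DP=\partial v\bullet P,\qquad
D(\partial v)=\partial v\bullet\partial v,\qquad
D(\partial^kv)=(k+1)\,\partial v\bullet\partial^kv+\cdots
\end{equation}
for $k\geq2$, where the dots involve only the $\partial^jv$ with $j<k$.

Let $\Omega_a$ be the matrix of $a\,\bullet$, so that
$(\partial^k\Omega_a)\one=\partial^ka$. We have
\[
T_i(q)P=Y(\partial\xi_i)=z\,\partial(\Omega_P\xi_i)
=z(\partial\Omega_P)\xi_i+z^2P\bullet\partial v\bullet\xi_i.
\]
Multiplying by $\lambda_i$ and summing gives the first formula in
\eqref{D}. The second is the case $Y=\partial$. For the third, treat in
the same way the identity
\[
T_i(q)\,\partial^kv=z\sum_{j=0}^k\binom kj
(\partial^{k-j}\Omega_{\partial v})\,\partial^j\xi_i.
\]
The term $j=0$ gives $z\,\partial^{k+1}v$. Among the others, only $j=1$
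and $j=k$ involve $\partial^kv$. Up to lower derivatives, they give
$kz^2\,\partial v\bullet\partial^kv$ and $z^2\,\partial v\bullet\partial^kv$
respectively. This proves \eqref{D}.

Put $s=\partial v_0$. The {\em type} of a monomial $\mu$ in the jet
variables is $(d_1,d_2,\dots)$, where $d_1$ is its degree in $s$ alone and
$d_k$, $k\geq2$, is its degree in the components of $\partial^kv$. Compare
types at the last place where they differ. Since
$\partial v=s\one+\sum_{i>0}\partial v_i\Phi_i$, formulas \eqref{D} give
\[
D\mu=\operatorname{wt}(\mu)\,s\mu+(\text{terms of smaller type than }s\mu).
\]
Here the weight is additive, $s$ has weight 1, and every other
$\partial^kv_i$ has weight $k+1$. Take $\mu$ of maximal type in $P$ and
compare the coefficients of $s\mu$ in $DP=\partial v\bullet P$. We get
$\operatorname{wt}(\mu)=1$. Hence $\mu=s$ and $\deg P=1$.
\end{proof}

\section{Construction of the topological solution}

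We extend the correlators $\cor{\cdots}$ multilinearly over
$\CC[\![Q,\bt]\!]$. Define $\bG$ and $\bS_n$ by $\bS_0=1$ and
\[
\bG(a,b)=g(a,b)+\cor{a,b},\qquad
\bG(\bS_na,b)=\cor{aL(L-1)^{n-1},b}\quad(n\geq1).
\]
By \eqref{Sn}, they restrict to $G$ and $S_n$ on the small phase space.

\subsection{The string and WDVV equations}
We recall two standard identities. Put $\Delta A=(A(L)-A(1))/(L-1)$. The
string equation (see \cite{Lee} or \cite[Theorem A.1]{TT}) says that, if
$m\geq3$ or $d\neq0$, then
\[
\langle\one,A_1,\dots,A_m\rangle_{0,m+1,d}=
\langle A_1,\dots,A_m\rangle_{0,m,d}+
\sum_{j=1}^m\langle A_1,\dots,\Delta A_j,\dots,A_m\rangle_{0,m,d}.
\]
The remaining case is $\langle\one,A_1,A_2\rangle_{0,3,0}=g(A_1(1),A_2(1))$.

The WDVV equation says that, with $(\bG^{jk})$ the inverse matrix of $\bG$,
\begin{equation}\label{wdvv}
(A_1,A_2\,|\,A_3,A_4):=\sum_{j,k}\cor{A_1,A_2,\Phi_j}\,\bG^{jk}\,
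\cor{\Phi_k,A_3,A_4}
\end{equation}
is symmetric in $A_1,\dots,A_4\in K(X)[L]$. It is usually stated on the
small phase space, but it comes from an identity of sheaves, so it holds
with descendants. Namely, let
$\operatorname{ct}:X_{0,4+\ell,d}\to\overline{\mathcal M}_{0,4}=\mathbb P^1$
be the contraction. The class
$\mathcal O_{\rm virt}\otimes\operatorname{ct}^*[\mathcal O_p]$ does not
depend on the point $p$. For the boundary point $p=(12|34)$ it is the sum,
with signs $(-1)^{m-1}$, of the push-forwards of the virtual structure
sheaves of all spaces of chains of $m+1\geq2$ stable maps, with the points
$1,2$ on the first map and $3,4$ on the last (see \cite[\S3]{Gi} and
\cite[\S3.7]{Lee}). Each node of a chain contributes
$\sum g^{jk}\Phi_j\otimes\Phi_k$ (see \cite[\S\S3.2--3.3]{Lee}), and gluing
preserves the cotangent lines and evaluation maps at the marked points.
Taking Euler characteristics with arbitrary insertions therefore gives
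\eqref{wdvv}, with $\bG^{-1}$ appearing as
$g^{-1}-g^{-1}(\bG-g)g^{-1}+\cdots$.

\subsection{The recursion relation}
Givental \cite{Gi} derives the differential equation for $S$ by inserting
$\one$ in the WDVV equation. We insert the string vector field
$E=\one-\Delta\bt(L)$ instead (for its use in cohomology, see \cite{Liu}).
This gives the part of the topological recursion relations of
\cite{TT,MT} that we need.

\begin{lemma}\label{trr}
For $A\in K(X)[L]$, $c\in K(X)$, and $n\geq0$,
\[
\cor{\Phi_i(L-1)^n,A,c}=\cor{\bS_n\Phi_i,A,c}.
\]
\end{lemma}

\begin{proof}
For $A'\in K(X)[L]$ and $b\in K(X)$, the string equation reads
\[
\cor{E,A',b}=g(A'(1),b)+\cor{A'+\Delta A',b}.
\]
Since $(L-1)^n+(L-1)^{n-1}=L(L-1)^{n-1}$, this gives
\[
\cor{E,a(L-1)^n,b}=\bG(\bS_na,b),\qquad a,b\in K(X),\quad n\geq0.
\]
So the two sides of the lemma are $(E,c\,|\,\Phi_i(L-1)^n,A)$ and
$(E,\Phi_i(L-1)^n\,|\,A,c)$. They are equal by the WDVV equation.
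\end{proof}

\subsection{Proof of Theorem \ref{t2}}
The string equation gives $W_j(v)=\langle\one,\Phi_j\rangle(v)$. This
vanishes at $Q=v=0$, and $\partial_{v_k}W_j=G(\Phi_k,\Phi_j)$ by
\eqref{miura}. By the formal inverse function theorem, there is a unique
series $\tau\in K(X)[\![Q,\bt]\!]$ without constant term such that
\[
W_j(\tau)=\cor{\one,\Phi_j}=\partial_{0,j}\partial_{0,0}\mathcal F,
\qquad 0\leq j\leq N.
\]
On the small phase space, $\tau=\sum_it_{0,i}\Phi_i$. We must show that
$\tau$ solves \eqref{hier}.

Consider the vector fields
\[
V_{n,i}=\partial_{n,i}-\sum_j(\bS_n)_{ji}\,\partial_{0,j},\qquad n\geq1.
\]
A series $f$ killed by all of them is determined by its restriction to the
small phase space. Indeed, grade by the degree in the variables $t_{n,i}$
with $n\geq1$. The equations $V_{n,i}f=0$ determine the part of $f$ of
degree $m+1$ from the parts of degree at most $m$.

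Lemma \ref{trr} says that the $V_{n,i}$ kill $\cor{A,c}$. In particular
they kill every $W_j(\tau)$, hence $\tau$, and hence
$\langle A,c\rangle(\tau)$. The series $\cor{A,c}$ and
$\langle A,c\rangle(\tau)$ agree on the small phase space, so they are
equal. It follows that $\bG=G|_{v=\tau}$ and $\bS_n=S_n(\tau)$.

Now evaluate $G$ and $\bullet$ at $\tau$. Using Lemma \ref{trr} and then
\eqref{qde}, we find
\begin{align*}
G(\partial_{n,i}\tau,\Phi_j)
&=\partial_{n,i}W_j(\tau)=\cor{\Phi_i(L-1)^n,\one,\Phi_j}
=\cor{\bS_n\Phi_i,\one,\Phi_j}\\
&=(\partial_{0,0}\bG)(\bS_n\Phi_i,\Phi_j)
=G\big(\partial_{0,0}\tau\bullet S_n(\tau)\Phi_i,\Phi_j\big).
\end{align*}
Since $G$ is non-degenerate, $\tau$ satisfies \eqref{hier}.\qed

\begin{thebibliography}{LPR}

\bibitem[BR]{BR} A.~Buryak and P.~Rossi,
{\em Recursion relations for double ramification hierarchies},
arXiv:1411.6797.

\bibitem[DW]{DW} R.~Dijkgraaf and E.~Witten,
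{\em Mean field theory, topological field theory, and multi-matrix models},
Nuclear Phys. B 342 (1990), 486--522.

\bibitem[DZ]{DZ} B.~Dubrovin and Y.~Zhang,
{\em Normal forms of hierarchies of integrable PDEs, Frobenius manifolds
and Gromov--Witten invariants}, arXiv:math/0108160.

\bibitem[Ge]{Ge} E.~Getzler,
{\em The jet-space of a Frobenius manifold and higher-genus Gromov--Witten
invariants}, arXiv:math/0211338.

\bibitem[Gi]{Gi} A.~Givental,
{\em On the WDVV equation in quantum K-theory},
Michigan Math. J. 48 (2000), 295--304; arXiv:math/0003158.

\bibitem[Lee]{Lee} Y.-P.~Lee,
{\em Quantum K-theory, I: Foundations},
Duke Math. J. 121 (2004), 389--424; arXiv:math/0105014.

\bibitem[Liu]{Liu} X.~Liu,
{\em Quantum product on the big phase space and the Virasoro conjecture},
arXiv:math/0104030.

\bibitem[LZ]{LZ} S.-Q.~Liu and Y.~Zhang,
{\em On quasitriviality and integrability of a class of scalar
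evolutionary PDEs}, arXiv:nlin/0510019.

\bibitem[LPR]{LPR} P.~Lorenzoni, M.~Pedroni, and A.~Raimondo,
{\em $F$-manifolds and integrable systems of hydrodynamic type},
arXiv:0905.4054.

\bibitem[Mi]{Mi} T.~Milanov,
{\em K-theoretic Heisenberg algebras and permutation-equivariant
Gromov--Witten theory}, arXiv:2403.14964.

\bibitem[MT]{MT} T.~Milanov and V.~Tonita,
{\em K-theoretic Gromov--Witten invariants in genus 0 and integrable
hierarchies}, arXiv:1610.07723.

\bibitem[TT]{TT} V.~Tonita and H.-H.~Tseng,
{\em Quantum orbifold Hirzebruch--Riemann--Roch theorem in genus zero},
arXiv:1307.0262.

\end{thebibliography}

\end{document}
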